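\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\cOm}{\overline{\Omega}}
\newcommand{\dOm}{\partial\Omega}
\newcommand{\Var}{\mathrm{Var}(\mathcal{A})}
\newcommand{\Wo}{W^{\circ}}
\newcommand{\eps}{\epsilon}
\newcommand{\SFL}{\mathsf{L}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Ba}{{\bm a}}
\newcommand{\Be}{{\bm e}}
\newcommand{\Bf}{{\bm f}}
\newcommand{\Bn}{{\bm n}}
\newcommand{\Bu}{{\bm u}}
\newcommand{\Bv}{{\bm v}}
\newcommand{\Bx}{{\bm x}}
\newcommand{\By}{{\bm y}}
\newcommand{\Bz}{{\bm z}}
\newcommand{\BF}{{\bm F}}
\newcommand{\BG}{{\bm G}}
\newcommand{\BI}{{\bm I}}
\newcommand{\Bph}{{\bm\phi}}
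\newcommand{\Bxi}{{\bm\xi}}
\newcommand{\Bzr}{{\bm 0}}

\title{Finite-dimensional approach to the problem of weak-* local minima
in Calculus of Variations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the quasiconvexity-based sufficient conditions of
Grabovsky and Mengesha for $W^{1,\infty}$ weak-* local minima, under their
original hypotheses. A variation is split by one projection of finite rank,
orthogonal with respect to the regularized second variation. This replaces the
decomposition into oscillations and concentrations used in earlier proofs, and
no Young measures are needed.
\end{abstract}

\section{Introduction}
\label{sec:intro}
Let $\Om\subset\R^{d}$ be a bounded domain of class $C^{1}$, and let
$W:\cOm\times\R^{m\times d}\to\R$ be continuous. We study local minima of
\begin{equation}
E(\By)=\int_{\Om}W(\Bx,\nabla\By(\Bx))\,d\Bx
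\end{equation}
on the set $\mathcal{A}$ of maps in $W^{1,\infty}(\Om;\R^{m})$ that take
prescribed values on $\overline{\dOm_{1}}$. Here $\dOm_{1}$ is a relatively
open part of $\dOm$, and $\dOm_{2}=\dOm\setminus\overline{\dOm_{1}}$ is the
free boundary. Either part may be empty. We identify elements of
$W^{1,\infty}$ with Lipschitz maps on $\cOm$ and put
\[
\Var=\{\Bph\in W^{1,\infty}(\Om;\R^{m}):\ \Bph=\Bzr\text{ on }\overline{\dOm_{1}}\}.
\]

\begin{defn}
A \textbf{variation} is a sequence $\{\Bph_{n}\}\subset\Var$ such that
$\|\Bph_{n}\|_{\infty}\to0$ and $\sup_{n}\|\nabla\Bph_{n}\|_{\infty}<\infty$.
A map $\By\in\mathcal{A}$ is a \textbf{$W^{1,\infty}$ weak-* local minimizer}
if, for each variation, $E(\By+\Bph_{n})\ge E(\By)$ for all large $n$.
\end{defn}

A local minimizer of class $C^{1}$ solves the Euler-Lagrange equation and has
non-negative second variation. It also satisfies Morrey's quasiconvexity
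inequality in the interior \cite{meyers,morrey} and the inequality of Ball and
Marsden on the free boundary \cite{bm}. Grabovsky and Mengesha \cite{gm07}
proved that uniform versions of these conditions are sufficient. Their proof
uses a representation of the increment of $E$ by parameterized measures, the
decomposition lemma of \cite{fmp,kris}, an orthogonality principle, and a
localization principle based on differentiation of measures. In \cite{gm09}
they extended the result to strong local minima, under growth conditions on $W$.

The simplest proof known to us is due to Campos Cordero \cite{cc}. It was
developed further by Campos Cordero and Koumatos \cite{cck}, and by Koumatos
and Vikelis \cite{kv}. It starts from Zhang's theorem \cite{zhang} on
minimality under perturbations of small support, and a covering argument then
yields an inequality of G\aa rding type. This replaces the localization
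principle. The conclusion is still reached by way of Young measures and a
decomposition theorem. These papers impose growth conditions and obtain
$L^{\infty}$ or $L^{p}$ local minimality, which we do not treat. Restricting
their argument to weak-* variations does not remove the decomposition theorem,
since it is applied to a normalized sequence whose gradients need not be
bounded in $L^{\infty}$.

Here we prove the theorem of \cite{gm07} without Young measures and without the
decomposition lemma. Apart from calculus and elementary Hilbert space theory,
we use only the Poincar\'e inequality and Rellich's theorem that the embedding
$W^{1,2}(\Om)\subset L^{2}(\Om)$ is compact.

Our standing assumptions are those of \cite{gm07}. We fix
$\By\in C^{1}(\cOm;\R^{m})$ and suppose that $W_{\BF}$ and $W_{\BF\BF}$ exist
and are continuous on $\cOm\times\mathcal{O}$, for some open set
$\mathcal{O}\supset\nabla\By(\cOm)$. Elsewhere $W$ is only continuous, and its
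growth is arbitrary. We write $(\cdot,\cdot)$ and $|\cdot|$ for the Euclidean
or Frobenius product and norm, $\|\cdot\|_{p}$ for the norm of $L^{p}(\Om)$,
and $\Bn(\Bx)$ for the outer unit normal to $\dOm$.

\section{The strategy for splitting a variation}
\label{sec:strategy}
Following \cite{gm07}, we measure the effect of a variation by
\begin{equation}
\delta E=\liminf_{n\to\infty}
\frac{E(\By+\Bph_{n})-E(\By)}{\|\nabla\Bph_{n}\|_{2}^{2}}.
\end{equation}
Terms with $\nabla\Bph_{n}\equiv\Bzr$ do not change $E$, and we assume
throughout that there are none.

The earlier proofs split $\Bph_{n}/\|\nabla\Bph_{n}\|_{2}$ into a part with
square-equiintegrable gradients and a part whose gradients tend to zero in
measure. Quasiconvexity is applied to the second part only. Our observation is
that quasiconvexity controls everything outside a finite-dimensional space, so
that a linear splitting is enough.
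\begin{enumerate}
\item[\textbf{Step 1.}] Show that quasiconvexity bounds the increment caused by
a small perturbation $\Bv$ from below by
$-\eps\|\nabla\Bv\|_{2}^{2}-K\|\Bv\|_{2}^{2}$.
\item[\textbf{Step 2.}] Write $\Bph_{n}=\Bz_{n}+\Bv_{n}$, where $\Bz_{n}$ is
the projection of $\Bph_{n}$ onto the span of finitely many fixed Lipschitz
maps. Take enough of them to have
$K\|\Bv_{n}\|_{2}^{2}\le\eps\|\nabla\Bv_{n}\|_{2}^{2}$.
\item[\textbf{Step 3.}] Discard $\Bz_{n}$. The quadratic part of the increment
can only go down, by the Pythagorean theorem. The remaining part changes
negligibly, because in a finite-dimensional space weak convergence forces
$\|\nabla\Bz_{n}\|_{\infty}\to0$.
\end{enumerate}

Inequalities like the one in Step 1 are known \cite{cc,cck,ks,kv}. Another,
due to Campos Cordero and Kristensen, is mentioned in \cite{kv}; we have not
seen its proof. We prove the version we need by combining Zhang's idea with the
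familiar device of averaging over all translates of one cut-off function.
Splitting off a finite-dimensional subspace is classical for quadratic
functionals \cite{hest} and in the Lyapunov--Schmidt method. What we believe to
be new is its use, in Steps 2 and 3, in place of the decomposition lemma.

\section{Reformulation in terms of the excess function}
\label{sec:ref}
As in \cite{gm07}, we subtract from $W$ its affine part along $\By$:
\[
\Wo(\Bx,\BF)=W(\Bx,\nabla\By(\Bx)+\BF)-W(\Bx,\nabla\By(\Bx))
-(W_{\BF}(\Bx,\nabla\By(\Bx)),\BF).
\]
We then set
\begin{equation}
\Delta'E(\Bph)=\int_{\Om}\Wo(\Bx,\nabla\Bph)\,d\Bx,\qquad
\delta'E=\liminf_{n\to\infty}\frac{\Delta'E(\Bph_{n})}{\|\nabla\Bph_{n}\|_{2}^{2}}.
\end{equation}
Let $\SFL(\Bx)=W_{\BF\BF}(\Bx,\nabla\By(\Bx))$, a continuous field of symmetric
operators on $\R^{m\times d}$. Define the remainder $N$ by
\begin{equation}
\label{taylor}
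\Wo(\Bx,\BF)=\tfrac12(\SFL(\Bx)\BF,\BF)+N(\Bx,\BF).
\end{equation}
The function $N$ is continuous. Since $\nabla\By(\cOm)$ is a compact subset of
$\mathcal{O}$, Taylor's formula gives
\begin{equation}
\label{small}
N(\Bx,\BF)=o(|\BF|^{2})\quad\text{as }\BF\to\Bzr,\text{ uniformly in }\Bx\in\cOm.
\end{equation}

\section{The necessary and the sufficient conditions}
\label{sec:cond}
Let $B(\Bx,r)$ be the open ball with center $\Bx$ and radius $r$. Put
\[
D(\Bx_{0})=
\begin{cases}
B(\Bzr,1),&\Bx_{0}\in\Om,\\
\{\Bxi\in B(\Bzr,1):(\Bxi,\Bn(\Bx_{0}))<0\},&\Bx_{0}\in\dOm_{2}.
\end{cases}
\]
The necessary conditions recalled in the Introduction read as follows.
\begin{enumerate}
\item[(i)] $\displaystyle\int_{\Om}(W_{\BF}(\Bx,\nabla\By),\nabla\Bph)\,d\Bx=0$
for all $\Bph\in\Var$.
\item[(ii)] $\displaystyle\int_{\Om}(\SFL(\Bx)\nabla\Bph,\nabla\Bph)\,d\Bx\ge0$
for all $\Bph\in\Var$.
\item[(iii)] $\displaystyle\int_{D(\Bx_{0})}\Wo(\Bx_{0},\nabla\Bph(\Bxi))\,d\Bxi\ge0$
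for all $\Bx_{0}\in\Om\cup\dOm_{2}$ and all
$\Bph\in W_{0}^{1,\infty}(B(\Bzr,1);\R^{m})$.
\end{enumerate}
The central result is \cite[Theorem 2]{gm07}.

\begin{theorem}
\label{th:main}
If {\rm(ii)} and {\rm(iii)} hold, then $\delta'E\ge0$ for every variation.
\end{theorem}

Condition (i) says that $\Delta'E(\Bph)=E(\By+\Bph)-E(\By)$ for $\Bph\in\Var$.
It therefore gives $\delta E=\delta'E$.

\begin{cor}
If {\rm(i)--(iii)} hold, then $\delta E\ge0$ for every variation.
\end{cor}

The sufficient conditions \cite[Theorem 3]{gm07} follow by the same shift of
the Lagrangian as in that paper. We keep track of the two constants separately.

\begin{theorem}[Sufficient conditions]
\label{th:suff}
Let $\By\in C^{1}(\cOm;\R^{m})\cap\mathcal{A}$ satisfy {\rm(i)}. Suppose that
there are $\beta_{1},\beta_{2}>0$ such that
\begin{enumerate}
\item[{\rm(ii)$'$}] the integral in {\rm(ii)} is always at least
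$\beta_{1}\|\nabla\Bph\|_{2}^{2}$;
\item[{\rm(iii)$'$}] the integral in {\rm(iii)} is always at least
$\beta_{2}\int_{D(\Bx_{0})}|\nabla\Bph|^{2}d\Bxi$.
\end{enumerate}
Then $\delta E\ge\gamma:=\min\{\beta_{1}/2,\beta_{2}\}$ for every variation.
Consequently, $\By$ is a $W^{1,\infty}$ weak-* local minimizer.
\end{theorem}

\begin{proof}
Replace $W$ by $W-\gamma|\BF|^{2}$. Then $\Wo$ becomes $\Wo-\gamma|\BF|^{2}$,
$\SFL$ becomes $\SFL-2\gamma\mathsf{I}$, and $\delta'E$ becomes
$\delta'E-\gamma$. The new Lagrangian satisfies (ii) and (iii), so
Theorem~\ref{th:main} gives $\delta'E\ge\gamma$ for the original one. By (i),
$\delta E\ge\gamma>0$, and thus $E(\By+\Bph_{n})>E(\By)$ for large $n$.
\end{proof}

\begin{remark}
The arXiv version of \cite{gm07} assumes $\beta_{1}=\beta_{2}=\beta$ and states
the bound as $\delta E\ge\beta$. This overlooks the factor $\frac12$ in
\eqref{taylor}, a slip that does not affect local minimality. The bound $\beta$
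holds if $\beta_{1}=2\beta$, while for $\beta_{1}=\beta$ the bound $\beta/2$ is
the best possible.

To see this, let $\Om$ be the unit disk, $m=2$, $\dOm_{1}=\dOm$, $\By=\Bzr$,
and $W=\Wo=|\BF|^{2}+tx_{1}\det\BF$. Let $-c$ be the infimum of
$\int_{\Om}x_{1}\det\nabla\Bph\,d\Bx$ over $\Bph\in\Var$ with
$\|\nabla\Bph\|_{2}=1$. It is finite. It is also negative, since for
$\Bph=(\partial_{2}\chi,\chi)$ with $\chi\in C_{0}^{\infty}(\Om)$ the integral
equals $-\|\partial_{2}\chi\|_{2}^{2}$. Take $t=1/(2c)$. Then (i) holds,
(ii)$'$ holds with $\beta_{1}=1$, and (iii)$'$ holds with $\beta_{2}=1$ because
the determinant is a null Lagrangian. Variations of the form $\Bph/n$ give
values of $\delta E$ arbitrarily close to $1/2$.
\end{remark}

It remains to prove Theorem~\ref{th:main}. Section~\ref{sec:cont} contains two
pointwise estimates. Section~\ref{sec:gard} derives the G\aa rding inequality
from (iii), and Section~\ref{sec:proj} constructs the projection.
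Section~\ref{sec:proof} combines these tools with (ii).

\section{The continuity lemma}
\label{sec:cont}
The Lagrangian need not be locally Lipschitz. The following estimates take the
place of a Lipschitz bound.

\begin{lemma}[Continuity Lemma]
\label{lem:cont}
Given $R,\eps>0$, there are $\delta,C>0$ such that, whenever
$\Bx,\Bx'\in\cOm$, $|\Bx-\Bx'|\le\delta$ and $|\BF|,|\BG|\le R$,
\begin{align}
|N(\Bx,\BF)-N(\Bx',\BG)|&\le\eps(|\BF|^{2}+|\BG|^{2})
\quad\text{if }|\BF-\BG|\le\delta,\label{Nest}\\
|\Wo(\Bx,\BF)-\Wo(\Bx',\BG)|&\le\eps|\BF|^{2}+C|\BF-\BG|^{2}.\label{West}
\end{align}
\end{lemma}

\begin{proof}
Consider the quotient
\[
\frac{N(\Bx,\BF)-N(\Bx',\BG)}{|\BF|^{2}+|\BG|^{2}},
\]
defined to be $0$ when $\BF=\BG=\Bzr$. By \eqref{small} it is continuous, hence
uniformly continuous on the compact set where $|\BF|,|\BG|\le R$. It vanishes
when $(\Bx,\BF)=(\Bx',\BG)$. This proves \eqref{Nest}.

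Now take $\delta$ so small that \eqref{Nest} holds with $\eps/5$ and that
$|\SFL(\Bx)-\SFL(\Bx')|\le\eps/5$. If $|\BF-\BG|\le\delta$, we use
$|\BG|^{2}\le2|\BF|^{2}+2|\BF-\BG|^{2}$ in \eqref{Nest}. If
$|\BF-\BG|>\delta$, we use the boundedness of $N$ on compact sets. In both cases
\[
|N(\Bx,\BF)-N(\Bx',\BG)|\le\tfrac35\eps|\BF|^{2}+C_{1}|\BF-\BG|^{2}.
\]
For the quadratic part, Young's inequality gives
\begin{align*}
|(\SFL(\Bx)\BF,\BF)-(\SFL(\Bx')\BG,\BG)|
&\le\tfrac15\eps|\BF|^{2}+\|\SFL\|_{\infty}|\BF-\BG|(2|\BF|+|\BF-\BG|)\\
&\le\tfrac25\eps|\BF|^{2}+C_{2}|\BF-\BG|^{2}.
\end{align*}
The two bounds together imply \eqref{West}.
\end{proof}

\section{The G\aa rding inequality}
\label{sec:gard}
Recall that $\Wo(\Bx_{0},\Bzr)=0$. By scaling, (iii) therefore holds with
$D(\Bx_{0})$ replaced by $\R^{d}$ if $\Bx_{0}\in\Om$, and by the half-space
$\{(\Bxi,\Bn(\Bx_{0}))<0\}$ if $\Bx_{0}\in\dOm_{2}$. The test function can be
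any Lipschitz map with bounded support on that set. (On the half-space, first
extend it by even reflection.) We use (iii) in this form.

\begin{lemma}[G\aa rding inequality]
\label{lem:gard}
Assume {\rm(iii)}. Given $R,\eps>0$, there are $K,\rho>0$ such that
\begin{equation}
\label{gard}
\Delta'E(\Bv)\ge-\eps\|\nabla\Bv\|_{2}^{2}-K\|\Bv\|_{2}^{2}
\end{equation}
for all $\Bv\in\Var$ with $\|\nabla\Bv\|_{\infty}\le R$ and
$\|\Bv\|_{\infty}\le\rho$.
\end{lemma}

\begin{proof}
It is enough to obtain \eqref{gard} with $6\eps$ in place of $\eps$. Take
$\delta$ and $C$ from Lemma~\ref{lem:cont}, applied to $4R$ and $\eps$. Fix
$\kappa\in(0,1]$ with $C\kappa^{2}\le\eps$. Since $\dOm$ is compact and of
class $C^{1}$, it is a graph of small slope over each of its tangent planes, in
balls of a uniform size. That is, there is $r\in(0,\delta/2]$ such that for
every $\Bx_{0}\in\dOm$, with $\Bn=\Bn(\Bx_{0})$,
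\begin{equation}
\label{graph}
\Om\cap B(\Bx_{0},2r)=\{\Bx\in B(\Bx_{0},2r):(\Bx-\Bx_{0},\Bn)<h(\Bx)\},
\end{equation}
where $h$ is a $C^{1}$ function, depending on $\Bx_{0}$, that is constant in
the direction $\Bn$ and satisfies $|\nabla h|\le\kappa$.

\medskip
\textbf{Step 1.} Let $\Bu\in\Var$ satisfy $\|\nabla\Bu\|_{\infty}\le2R$ and
have compact support in $\cOm\cap B(\Ba,r)$, for some $\Ba\in\R^{d}$. In the
spirit of \cite{zhang,cc}, we claim that
\begin{equation}
\label{local}
\Delta'E(\Bu)\ge-2\eps\|\nabla\Bu\|_{2}^{2}.
\end{equation}
We may assume that $\Om_{\Ba}=\Om\cap B(\Ba,r)$ is not empty. It suffices to
find a point $\Bx_{0}\in\cOm\cap B(\Ba,r)$ and a matrix field $\BG$ on
$\Om_{\Ba}$ with
\begin{equation}
\label{frozen}
\int_{\Om_{\Ba}}\Wo(\Bx_{0},\BG(\Bx))\,d\Bx\ge0,\qquad
|\BG-\nabla\Bu|\le\kappa|\nabla\Bu|.
\end{equation}
Indeed, then $|\BG|\le4R$ and $|\Bx-\Bx_{0}|\le\delta$ on $\Om_{\Ba}$. So
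\eqref{West} gives
$\Wo(\Bx,\nabla\Bu)\ge\Wo(\Bx_{0},\BG)-2\eps|\nabla\Bu|^{2}$ there, and
\eqref{local} follows by integration.

If $B(\Ba,r)$ does not meet $\dOm_{2}$, then $\Bu$ vanishes on all of $\dOm$,
and its extension by zero is Lipschitz on $\R^{d}$. By (iii), \eqref{frozen}
holds with $\BG=\nabla\Bu$ and any $\Bx_{0}\in\Om_{\Ba}$.

Otherwise pick $\Bx_{0}\in\dOm_{2}\cap B(\Ba,r)$, so that
$B(\Ba,r)\subset B(\Bx_{0},2r)$. The shear $\Bf(\Bx)=\Bx-\Bx_{0}-h(\Bx)\Bn$ is
a bi-Lipschitz diffeomorphism of $B(\Bx_{0},2r)$ onto its image, with
\[
\det\nabla\Bf=1,\qquad(\nabla\Bf)^{-1}=\BI+\Bn\otimes\nabla h.
\]
By \eqref{graph}, a point $\Bx$ of this ball lies in $\Om$ exactly when
$(\Bf(\Bx),\Bn)<0$. Hence $\Bu\circ\Bf^{-1}$, extended by zero, is a Lipschitz
map with bounded support on the half-space $\{(\Bxi,\Bn)<0\}$. We insert it in
(iii) and substitute $\Bxi=\Bf(\Bx)$. This gives \eqref{frozen} with
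$\BG=\nabla\Bu\,(\BI+\Bn\otimes\nabla h)$.

\medskip
\textbf{Step 2.} We average \eqref{local} over the center $\Ba$. Write
$B_{r}=B(\Bzr,r)$. Choose $\theta\in C_{0}^{\infty}(B_{r})$ with
$0\le\theta\le1$, equal to $1$ on $B_{r}$ except on a set of measure at most
$\eps|B_{r}|/(2C)$. Taking $\BF=\Bzr$ in \eqref{West} shows that
$|\Wo(\Bx,\BG)|\le C|\BG|^{2}$ for $|\BG|\le R$. Therefore
\begin{equation}
\label{mean}
\frac{1}{|B_{r}|}\int_{B_{r}}\Wo(\Bx,\theta(\Bxi)\BF)\,d\Bxi
\le\Wo(\Bx,\BF)+\eps|\BF|^{2},\qquad|\BF|\le R.
\end{equation}

Let $M>0$ be a bound for $|\nabla\theta|$, and set $\rho=R/M$ and
$K=(C+4\eps)M^{2}$. For $\Bv$ as in the statement, put
$\Bu_{\Ba}(\Bx)=\theta(\Bx-\Ba)\Bv(\Bx)$. Then
\[
|\nabla\Bu_{\Ba}-\theta(\Bx-\Ba)\nabla\Bv|\le M|\Bv|\le R,
\]
so Step 1 applies to $\Bu_{\Ba}$. From \eqref{local}, and then \eqref{West}
with $\BF=\theta(\Bx-\Ba)\nabla\Bv$ and $\BG=\nabla\Bu_{\Ba}$, we get
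\begin{align*}
0&\le\int_{\Om_{\Ba}}\bigl\{\Wo(\Bx,\nabla\Bu_{\Ba})
+2\eps|\nabla\Bu_{\Ba}|^{2}\bigr\}\,d\Bx\\
&\le\int_{\Om_{\Ba}}\bigl\{\Wo(\Bx,\theta(\Bx-\Ba)\nabla\Bv)
+5\eps|\nabla\Bv|^{2}+K|\Bv|^{2}\bigr\}\,d\Bx.
\end{align*}
Integrate over $\Ba\in\R^{d}$ and divide by $|B_{r}|$. A point $\Bx\in\Om$
belongs to $\Om_{\Ba}$ exactly when $\Bxi=\Bx-\Ba\in B_{r}$. Thus Fubini's
theorem and \eqref{mean} yield
\[
0\le\Delta'E(\Bv)+6\eps\|\nabla\Bv\|_{2}^{2}+K\|\Bv\|_{2}^{2}.\qedhere
\]
\end{proof}

\section{The projection lemma}
\label{sec:proj}
If $\dOm_{1}\ne\emptyset$, let $X=\Var$. If $\dOm_{1}=\emptyset$, let $X$
consist of the elements of $\Var$ with mean zero. In either case the Poincar\'e
inequality shows that on $X$ the norm $\|\nabla\Bph\|_{2}$ is equivalent to the
$W^{1,2}$ norm.

\begin{lemma}[Projection Lemma]
\label{lem:proj}
Let $\ip{\cdot}{\cdot}$ be an inner product on $X$ whose norm is equivalent to
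$\|\nabla\Bph\|_{2}$, and let $\eta>0$. There is an orthogonal projection
$P:X\to X$ of finite rank such that
\begin{enumerate}
\item[{\rm(a)}] $\|\Bv\|_{2}^{2}\le\eta\|\nabla\Bv\|_{2}^{2}$ whenever $P\Bv=\Bzr$;
\item[{\rm(b)}] $\|P\Bph_{n}\|_{W^{1,\infty}}\to0$ for every variation
$\{\Bph_{n}\}\subset X$.
\end{enumerate}
\end{lemma}

\begin{proof}
The closure $H$ of $X$ in $W^{1,2}$ is a separable Hilbert space under the
continuous extension of $\ip{\cdot}{\cdot}$. The Gram--Schmidt process, applied
to a countable dense subset of $X$, gives an orthonormal basis
$\Be_{1},\Be_{2},\dots$ of $H$ that lies in $X$. In particular, each $\Be_{j}$
is Lipschitz. Let
\[
P_{k}\Bph=\sum_{j=1}^{k}\ip{\Bph}{\Be_{j}}\Be_{j}.
\]
A variation tends to zero weakly in $W^{1,2}$, so
$\ip{\Bph_{n}}{\Be_{j}}\to0$ for each $j$. Hence every $P_{k}$ satisfies (b).

Suppose that no $P_{k}$ satisfies (a). Then there are $\Bv_{k}\in X$ with
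$P_{k}\Bv_{k}=\Bzr$, $\|\nabla\Bv_{k}\|_{2}=1$ and $\|\Bv_{k}\|_{2}^{2}>\eta$.
This sequence is bounded in $H$, and $\ip{\Bv_{k}}{\Be_{j}}=0$ for $k\ge j$. So
it tends to zero weakly in $H$. Rellich's theorem gives $\|\Bv_{k}\|_{2}\to0$,
a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}
\label{sec:proof}
Let $\{\Bph_{n}\}$ be a variation. If $\dOm_{1}=\emptyset$, we subtract from
each $\Bph_{n}$ its mean, which gives a variation with the same gradients. So
we may assume that $\Bph_{n}\in X$.

\medskip
\textbf{Step 1.} Fix $\eps>0$, let $R=1+\sup_{n}\|\nabla\Bph_{n}\|_{\infty}$,
and take $K$ and $\rho$ from Lemma~\ref{lem:gard}. By (ii),
\[
\ip{\Bu}{\Bv}=\int_{\Om}\bigl\{\tfrac12(\SFL(\Bx)\nabla\Bu,\nabla\Bv)
+2\eps(\nabla\Bu,\nabla\Bv)\bigr\}\,d\Bx
\]
is an inner product on $X$ whose norm is equivalent to $\|\nabla\Bu\|_{2}$. By
\eqref{taylor},
\begin{equation}
\label{ident}
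\Delta'E(\Bu)+2\eps\|\nabla\Bu\|_{2}^{2}
=\ip{\Bu}{\Bu}+\int_{\Om}N(\Bx,\nabla\Bu)\,d\Bx,\qquad\Bu\in X.
\end{equation}

\medskip
\textbf{Step 2.} Take $P$ from Lemma~\ref{lem:proj} with $\eta=\eps/K$, and
put $\Bz_{n}=P\Bph_{n}$ and $\Bv_{n}=\Bph_{n}-\Bz_{n}$. By (b), for large $n$
we have $\|\nabla\Bv_{n}\|_{\infty}\le R$ and $\|\Bv_{n}\|_{\infty}\le\rho$. By
(a), $K\|\Bv_{n}\|_{2}^{2}\le\eps\|\nabla\Bv_{n}\|_{2}^{2}$. So \eqref{gard}
and \eqref{ident} give, for large $n$,
\begin{equation}
\label{high}
\ip{\Bv_{n}}{\Bv_{n}}+\int_{\Om}N(\Bx,\nabla\Bv_{n})\,d\Bx\ge0.
\end{equation}

\medskip
\textbf{Step 3.} Since $P$ is orthogonal,
$\ip{\Bph_{n}}{\Bph_{n}}\ge\ip{\Bv_{n}}{\Bv_{n}}$. In particular,
$\|\nabla\Bv_{n}\|_{2}\le c\|\nabla\Bph_{n}\|_{2}$ with $c$ independent of
$n$. The same inequality, combined with \eqref{ident} and \eqref{high}, gives
for large $n$
\[
\Delta'E(\Bph_{n})+2\eps\|\nabla\Bph_{n}\|_{2}^{2}\ge
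\int_{\Om}\bigl\{N(\Bx,\nabla\Bph_{n})-N(\Bx,\nabla\Bv_{n})\bigr\}\,d\Bx.
\]
Both gradients on the right are bounded by $R$, and their difference
$\nabla\Bz_{n}$ tends to zero uniformly. Let $\sigma>0$. By \eqref{Nest}, with
$\sigma$ in place of $\eps$, the right-hand side is at least
$-\sigma(1+c^{2})\|\nabla\Bph_{n}\|_{2}^{2}$ for large $n$. Therefore
\[
\delta'E\ge-2\eps-\sigma(1+c^{2}).
\]
Letting first $\sigma\to0$ and then $\eps\to0$, we obtain $\delta'E\ge0$. \qed

\begin{thebibliography}{99}

\bibitem{bm}
J.~M. Ball and J.~E. Marsden.
\newblock Quasiconvexity at the boundary, positivity of the second variation
and elastic stability.
\newblock {\em Arch. Rational Mech. Anal.}, 86:251--277, 1984.

\bibitem{cc}
J.~Campos Cordero.
\newblock Boundary regularity and sufficient conditions for strong local
minimizers.
\newblock {\em J. Funct. Anal.}, 272:4513--4587, 2017. arXiv:1605.01614.

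\bibitem{cck}
J.~Campos Cordero and K.~Koumatos.
\newblock Necessary and sufficient conditions for the strong local minimality
of $C^{1}$ extremals on a class of non-smooth domains.
\newblock {\em ESAIM Control Optim. Calc. Var.}, 26:49, 2020. arXiv:1603.07626.

\bibitem{fmp}
I.~Fonseca, S.~M\"uller, and P.~Pedregal.
\newblock Analysis of concentration and oscillation effects generated by
gradients.
\newblock {\em SIAM J. Math. Anal.}, 29:736--756, 1998.

\bibitem{gm07}
Y.~Grabovsky and T.~Mengesha.
\newblock Direct approach to the problem of strong local minima in calculus of
variations.
\newblock {\em Calc. Var. Partial Differential Equations}, 29:59--83, 2007.
\newblock Theorem numbers refer to arXiv:math/0509702.

\bibitem{gm09}
Y.~Grabovsky and T.~Mengesha.
\newblock Sufficient conditions for strong local minima: the case of $C^{1}$
extremals.
\newblock {\em Trans. Amer. Math. Soc.}, 361:1495--1541, 2009.

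\bibitem{hest}
M.~R. Hestenes.
\newblock Applications of the theory of quadratic forms in Hilbert space to the
calculus of variations.
\newblock {\em Pacific J. Math.}, 1:525--581, 1951.

\bibitem{ks}
K.~Koumatos and S.~Spirito.
\newblock Quasiconvex elastodynamics: weak-strong uniqueness for measure-valued
solutions.
\newblock arXiv:1707.08368, 2017.

\bibitem{kv}
K.~Koumatos and A.~Vikelis.
\newblock $\mathcal{A}$-quasiconvexity, G\aa rding inequalities and
applications in PDE constrained problems in dynamics and statics.
\newblock arXiv:2005.12803, 2020.

\bibitem{kris}
J.~Kristensen.
\newblock Finite functionals and Young measures generated by gradients of
Sobolev functions.
\newblock Mat-Report 1994-34, Technical University of Denmark, 1994.

\bibitem{meyers}
N.~G. Meyers.
\newblock Quasi-convexity and lower semi-continuity of multiple variational
integrals of any order.
\newblock {\em Trans. Amer. Math. Soc.}, 119:125--149, 1965.

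\bibitem{morrey}
C.~B. Morrey, Jr.
\newblock Quasi-convexity and the lower semicontinuity of multiple integrals.
\newblock {\em Pacific J. Math.}, 2:25--53, 1952.

\bibitem{zhang}
K.~Zhang.
\newblock Remarks on quasiconvexity and stability of equilibria for variational
integrals.
\newblock {\em Proc. Amer. Math. Soc.}, 114:927--930, 1992.

\end{thebibliography}
\end{document}
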